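\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=3cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}
\newcommand{\D}{\mathcal{D}^0}
\newcommand{\PP}{\mathcal{P}^0_-}
\newcommand{\PPP}{\mathcal{P}^0_+}
\newcommand{\hl}{\mathfrak{H}_\Lambda}
\newcommand{\hk}[1]{\mathfrak{H}^{#1}}
\newcommand{\La}{\Lambda}
\newcommand{\Is}{\mathrm{I}_{\mathrm{s}}}
\newcommand{\Ch}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\ex}[1]{\lVert#1\rVert_{\mathrm{Ex}}}
\newcommand{\hs}[1]{\lVert#1\rVert_{\mathfrak{S}_2}}
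\newcommand{\pr}[1]{|#1\rangle\langle#1|}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\sgn}{sgn}

\title{\textbf{Infinitely many positronium and polypositronium states in a Hartree-Fock approximation of quantum electrodynamics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Bogoliubov-Dirac-Fock (BDF) model without external field, with coupling constant $\alpha$ and cut-off $\La$. Sok found a critical point describing the para-positronium when $\alpha$, $\alpha\log\La$ and $\La^{-1}$ are small.

We prove that such a state exists for all $0<\alpha<4/\pi$ and all $\La>0$. For $\La\ge\alpha/2$ there are infinitely many of them, with energies accumulating at twice the mass. The Pekar limit holds without any bound on $\alpha\log\La$, in particular when $\La\to\infty$ at fixed $\alpha$.

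We also settle Sok's conjecture on the dipositronium and its analogues with several shells. The energy has a minimizer on every connected component of the spherically symmetric states if and only if the dispersion relation attains its minimum inside the cut-off ball. This is the case for $\La\ge\alpha/2$, and it is not the case when $\La/\alpha$ is small.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

\subsection{The Dirac operator}

In units where $\hbar$, the speed of light and the bare mass equal $1$, the free Dirac operator on $L^2(\mathbb R^3,\mathbb C^4)$ is \cite{Th}
\[
D_0=\beta-i\ba\cdot\nabla,\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
\alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},
\]
where the $\sigma_k$ are the Pauli matrices. In Dirac's picture the vacuum fills the negative spectrum, and a hole in this sea is a positron.

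\subsection{Positronium and dipositronium}

One electron and one positron form the positronium, called \emph{ortho} or \emph{para} according as the spins are parallel or antiparallel. Two such pairs form the dipositronium. These systems have the charge of the vacuum, so in a mean-field theory they have to be found as excited critical points.

In the BDF model this was done by Sok, for the ortho-positronium in \cite{Sok1} and for the para-positronium in \cite{Sok2}. The second paper also constructs states with one shell of $2j+1$ pairs, the dipositronium being the case $j=\frac12$. These results are perturbative: $\alpha$, $\alpha\log\La$ and $\La^{-1}$ must be small, and the bound on $\alpha$ depends on $j$. Our aim is to remove these restrictions from the existence theorems of \cite{Sok2}, and to treat any number of shells.

\subsection{Symmetries}

\noindent -- The charge conjugation $\Ch\psi=i\beta\alpha_2\overline\psi$ and the matrix $\Is=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ anticommute with $D_0$. We have $\Ch^2=1$ and $\Is^2=-1$.

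\noindent -- The total angular momentum $\mathbf J=\mathbf L+\mathbf S$ generates an action of $\mathbf{SU}(2)$ which commutes with $D_0$, $\Ch$ and $\Is$. The spin-orbit operator $\mathbf K=\beta(2\mathbf S\cdot\mathbf L+1)$ commutes with $D_0$ and $\mathbf J$, and anticommutes with $\Ch$. Its eigenvalues are the integers $\kappa\ne0$. The $\kappa$-eigenspace is a sum of irreducible representations of dimension $2|\kappa|$, which we call \emph{shells}. The space reflection $\psi\mapsto\beta\psi(-\,\cdot)$ acts by opposite signs on the eigenspaces $\kappa$ and $-\kappa$. Hence an $\mathbf{SU}(2)$-invariant operator commutes with $\mathbf K$ if and only if it commutes with this reflection.

\noindent -- We shall also use the antiunitary involution
\[
\Theta\psi(x)=\beta\,\overline{\psi}(x_1,-x_2,x_3).
\]
It commutes with $D_0$, with $J_3$ and with the translations along the third axis, and it anticommutes with $\Is$.

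\subsection{The BDF model}

The model is due to Chaix and Iracane \cite{CI}, and we use it in the form of \cite{HLS1,HLSo}. Throughout the paper $0<\alpha<4/\pi$ and $\La>0$. The one-particle space $\hl$ consists of the spinors whose Fourier transform is supported in $B_\La=\{|p|\le\La\}$.

The free vacuum is $\PP=\chi_{(-\infty,0)}(\D)$, where $\D$ is the self-consistent Dirac operator of \cite{LS,HLSo}, recalled in Subsection \ref{ss:D}. It has all the symmetries of $D_0$ listed above. We write
\[
\PPP=1-\PP,\qquad \Sigma_0=\sgn\D,\qquad E=|\D|,\qquad m=\min\sigma(E).
\]
A state is an orthogonal projector $P$ on $\hl$ such that $Q=P-\PP$ belongs to the Hilbert-Schmidt class $\mathfrak S_2$. For two states we set
\[
\ind(P,P')=\dim\Ker(P-P'-1)-\dim\Ker(P-P'+1).
\]
This index is additive and locally constant \cite{ASS}. The neutral states, those with $\ind(P,\PP)=0$, form a Hilbert manifold $\mathscr M$. The BDF energy is
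\begin{gather*}
\E^0_{\mathrm{BDF}}(Q)=\E(Q)+\tfrac\alpha2D(\rho_Q,\rho_Q),\qquad \E(Q):=\Tr(EQ^2)-\tfrac\alpha2\ex Q^2,\\
\rho_Q(x)=\Tr_{\mathbb C^4}Q(x,x),\qquad D(f,g)=\iint\frac{\overline{f(x)}g(y)}{|x-y|},\qquad \ex Q^2=\iint\frac{|Q(x,y)|^2}{|x-y|}.
\end{gather*}
Let $\mathscr M_{\mathscr I}$ and $\mathscr M_{\mathscr C}$ be the sets of states such that $\Is P\Is^{-1}=1-P$, respectively $\Ch P\Ch=1-P$. Such a state is neutral and has $\rho_Q=0$, so its energy is $\E(Q)$. Its mean-field operator is
\[
D_Q=\D-\alpha R_Q,
\]
where $R_Q$ is the compression to $\hl$ of the operator with kernel $Q(x,y)/|x-y|$. The gradient of $\E^0_{\mathrm{BDF}}$ on $\mathscr M$ at such a state is $[[D_Q,P],P]$ \cite{Sok1,Sok2}. Thus $P$ is a \emph{critical point} if and only if $[D_Q,P]=0$.

\subsection{Minimizers and critical points}

The set $\mathscr M_{\mathscr I}$ is connected, and \cite{Sok2} uses a mountain pass argument. We impose further symmetries, which disconnect it.

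\begin{defi}
Let $\mathscr A$ be the set of $P\in\mathscr M_{\mathscr I}$ that commute with $J_3$ and $\Theta$. For $\nu\in\frac12+\mathbb Z$, we say that $P\in\mathscr A$ is \emph{$\nu$-odd} if $\Ker(Q-1)\cap\Ker(J_3-\nu)$ has odd dimension, and \emph{$\nu$-even} otherwise. We write $e_\nu$ for the infimum of the energy over the $\nu$-odd states.
\end{defi}

\begin{defi}
Let $\mathscr W$ be the set of $P\in\mathscr M_{\mathscr C}$ that commute with $\mathbf{SU}(2)$ and $\mathbf K$. Let $\hk\kappa=\hl\cap\Ker(\mathbf K-\kappa)$. The \emph{label} of $P\in\mathscr W$ is the finitely supported sequence of integers $\bn(P)=(n_\kappa)_{\kappa\ge1}$ given by
\[
\ind\big(P|_{\hk\kappa},\PP|_{\hk\kappa}\big)=2\kappa\,n_\kappa .
\]
We write $\mathscr W_\bn$ for the set of states with label $\bn$, and $|\bn|=\sum_\kappa2\kappa|n_\kappa|$ for the corresponding number of pairs.
\end{defi}

\begin{proposition}\label{p:comp}
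The connected components of $\mathscr W$ are the sets $\mathscr W_\bn$.
\end{proposition}

\begin{remark}
This description corrects that of \cite{Sok2} (we refer to the arXiv version) in two points.

First, the condition $[P,\mathbf K]=0$ is not written there, although it is used to sort the shells by type. It cannot be dropped. Indeed, if $V\subset\Ran\PPP$ is a shell and $W:V\to\Ch V$ is a unitary intertwiner, then $(\Ch W)^2=-1$. So $W-W^*$ commutes with $\Ch$, and it rotates the one-shell state into the vacuum.

Second, since $\Ch$ reverses $\kappa$, the labels are integers and not pairs of residues modulo $2$. The states of \cite[Theorem 2]{Sok2} have a single non-zero entry $n_\kappa=\pm1$, with $\kappa=j+\frac12$.
\end{remark}

Let $E_{\mathrm{PT}}<0$ be the minimum of the Pekar energy $\|\nabla\phi\|^2-D(|\phi|^2,|\phi|^2)$ under the constraint $\|\phi\|_{L^2}=1$. The function $g_1$ below is defined in Subsection \ref{ss:D}.

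\begin{theorem}\label{t:para}
There are absolute constants $C,\La_0$ such that the following holds for all $0<\alpha<4/\pi$ and $\La>0$.
\begin{enumerate}
\item There is a critical point $P=\PP+Q\in\mathscr M_{\mathscr I}$ with $0<\E(Q)<2m$, such that for some unit vector $\psi_a$
\begin{equation}\label{e:para}
P=\chi_{(-\infty,0)}(D_Q)+\pr{\psi_a}-\pr{\Is\psi_a},\qquad D_Q\psi_a=\mu\psi_a,\qquad 0<\mu<m.
\end{equation}
\item Let $\La\ge\alpha/2$. Then every $e_\nu$ is attained, the minimizers are critical points, and
\[
e_\nu<2m,\qquad \lim_{|\nu|\to\infty}e_\nu=2m.
\]
The minimizers satisfy \eqref{e:para} for all but finitely many $\nu$, and for every $\nu$ if $\alpha\le2/\pi$ or $\La\ge\La_0$. In particular \eqref{e:para} has infinitely many solutions with distinct energies.
\item Let $\La>1$ and $\delta=\alpha/g_1'(0)$. Then $\delta\le\min(\alpha,C/\log\La)$. Along any sequence of parameters with $\delta\to0$,
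\[
e_{1/2}=2m+\delta^2m\big(E_{\mathrm{PT}}+o(1)\big).
\]
Let $\psi_a$ come from a minimizer for $e_{1/2}$, and let $\lambda=g_1'(0)^2/(\alpha m)$. Up to translations and a subsequence, $\lambda^{3/2}\psi_a(\lambda\,\cdot)$ converges in $L^2$ to a Pekar minimizer with zero lower spinor.
\end{enumerate}
\end{theorem}

The second theorem involves the condition
\begin{equation}\label{H}
E(p)=m\quad\text{for some }p\text{ with }|p|<\La.\tag{H}
\end{equation}

\begin{theorem}\label{t:shell}
Let $0<\alpha<4/\pi$ and $\La>0$.
\begin{enumerate}
\item The energy has a minimizer on every connected component of $\mathscr W$ if and only if \eqref{H} holds. Condition \eqref{H} holds if $\La\ge\alpha/2$. It fails if $\La\le c\alpha$, where $c>0$ is an absolute constant.
\item Assume \eqref{H}, and let $P=\PP+Q$ be a minimizer on $\mathscr W_\bn$, with $\bn\ne0$. Then $P$ is a critical point and $0<\E(Q)<2m|\bn|$. On each $\hk\kappa$ we have $P=\chi_{(-\infty,\mu_\kappa)}(D_Q)$ for some $\mu_\kappa\in(-m,m)$.
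\item Assume moreover that $\alpha\le1/16$, or that $\La$ exceeds a constant depending only on $|\bn|$. Then $D_Q$ is invertible and
\begin{equation}\label{e:shell}
P=\chi_{(-\infty,0)}(D_Q)+N-\Ch N\Ch .
\end{equation}
Here $N$ is a projector of rank $|\bn|$. Its range consists, for each $\kappa$ with $n_\kappa\neq0$, of the $|n_\kappa|$ lowest shells of eigenvectors of $D_Q$ in $\hk{\kappa\sgn n_\kappa}$ with eigenvalues in $(0,m)$.
\end{enumerate}
\end{theorem}

Theorem \ref{t:shell} answers the conjecture stated after \cite[Theorem 2]{Sok2}, which predicts a minimizer on each component for $\alpha$ below a threshold depending on the component.

\begin{remark}
Two questions on the sign of the occupied levels remain open. We do not prove \eqref{e:para} for the first few $\nu$ when both $\alpha>2/\pi$ and $\pi/(2\alpha)\le\La<\La_0$. Nor do we prove \eqref{e:shell} uniformly in $\bn$ when $\alpha>1/16$. In both cases the minimizers exist and are critical points. We do not revisit the non-relativistic limit of the shell states.
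\end{remark}

\begin{remark}
The idea of minimizing on a component of a set of symmetric states is Sok's \cite{Sok1,Sok2}. In place of his perturbation expansions we use the concavity of the exchange term. This is in the spirit of \cite{Lieb81,BLLS} and of the analysis of the Roothaan algorithm in \cite{CLB}.
\end{remark}

\begin{notation}
We write $a\lesssim b$ for $a\le Cb$. The constants are absolute in Lemmas \ref{l:D}, \ref{l:weak}, \ref{l:apriori}, in their proofs, and in Subsection \ref{ss:nr}. Elsewhere they may depend on $\alpha$, $\La$ and the other fixed data.
\end{notation}

\subsection{Remarks and notations about $\D$}\label{ss:D}

By \cite{HLSo}, the symbol of $\D$ at $p=r\omega$, $|\omega|=1$, is $g_0(r)\beta+g_1(r)\ba\cdot\omega$, where $r\le g_1(r)\le rg_0(r)$. We write
\[
d(p)=(g_0,g_1\omega)=E\,u(p)\in\mathbb R^4,\qquad u(p)=(\cos\vt(r),\omega\sin\vt(r)).
\]
Then $E\ge\sqrt{1+r^2}$ and $0\le\tan\vt\le r$. The self-consistent equation reads
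\begin{equation}\label{e:scf}
d(p)=(1,p)+\frac{\alpha}{4\pi^2}\int_{B_\La}\frac{u(q)}{|p-q|^2}\,dq .
\end{equation}
Hence $d$ is continuous on $B_\La$. It is smooth in the open ball, because convolution with $|p|^{-2}$ locally gains one derivative in H\"older spaces. The next two lemmas are proved in Section \ref{s:tech}.

\begin{lemma}\label{l:D}
\begin{enumerate}
\item We have $\frac{\alpha\pi}4|p|\le\theta_0E(p)$, with an absolute constant $\theta_0<1$.
\item Condition \eqref{H} holds if $\La\ge\alpha/2$ and fails if $\La\le c\alpha$.
\item We have $(E(r)-E(\La))/(\La-r)\to+\infty$ as $r\uparrow\La$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{l:weak}
Let $\La>1$. Then $\delta\le\min(\alpha,C/\log\La)$. If $\delta$ is small enough, then $m=g_0(0)$. Moreover, with $\tau=g_1'(0)|p|/m$, we then have $\sin\vt\lesssim\tau$ and
\[
E^2=m^2\Big[1+\tau^2\big(1+O(\delta\log\tfrac1\delta)\big)\Big]\quad\text{if }\tau\le\delta^{-2},\qquad E\ge\frac m{2\delta}\quad\text{if }\tau\ge\delta^{-2}.
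\]
\end{lemma}

The equality $m=g_0(0)$ was conjectured in \cite{HLS2} for all $\alpha<4/\pi$. By these lemmas it is true for large $\La$ and false for $\La\le c\alpha$.

\section{Description of the model}

\subsection{The BDF energy}

Let $A\in\mathfrak S_2(\hl)$ be self-adjoint. As in \cite{HLS1}, Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ and Hardy's inequality give
\begin{equation}\label{e:kato}
\ex A^2\le\tfrac\pi2\Tr(|p|A^2),\qquad \hs{E^{-1/2}R_A}^2\le\tfrac\pi2\ex A^2,\qquad \Big\|\frac{A(x,y)}{|x-y|}\Big\|_{L^2}\le2\hs{\nabla A}.
\end{equation}
In particular $R_A\in\mathfrak S_2$, and by Lemma \ref{l:D}
\begin{equation}\label{e:coer}
\E(A)\ge(1-\theta_0)\Tr(EA^2).
\end{equation}

\begin{lemma}\label{l:lin}
Let $H=\D-\alpha R_A$. Let $P_*=\PP+Q_*$ be a projector with $\chi_{(-\infty,0)}(H)\le P_*\le\chi_{(-\infty,0]}(H)$. Then $P_*$ is a state, and every state $P=\PP+Q$ satisfies
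\begin{equation}\label{e:lin}
\E(Q)+\tfrac\alpha2\ex{Q-A}^2=c_A+\Tr\big(|H|(P-P_*)^2\big),
\end{equation}
where $c_A=\E(Q_*)+\frac\alpha2\ex{Q_*-A}^2\ge0$.
\end{lemma}

\begin{proof}
Since $R_A\in\mathfrak S_2$, the spectrum of $H$ in $(-m,m)$ is discrete, and Cauchy's formula gives $Q_*\in\mathfrak S_2$. For $X\in\mathfrak S_2$, put $\Tr_P X=\Tr PXP+\Tr(1-P)X(1-P)$ when both blocks are trace-class. Neither this condition nor the value depends on the state $P$ \cite[Section 2.1]{HLS1}.

The left side of \eqref{e:lin} equals $\Tr_{\PP}(HQ)+\frac\alpha2\ex A^2$. Subtracting its value at $P_*$ leaves $\Tr_{P_*}H(P-P_*)=\Tr(|H|(P-P_*)^2)$.
\end{proof}

\begin{notation}
We write $\T(A)=\Tr((E-m)A^2)$.
\end{notation}

\begin{lemma}\label{l:apriori}
Let $\La>1$ and let $\delta$ be small enough. There is an absolute $\theta_1<1$ such that
\begin{equation}\label{e:form}
\tfrac\alpha2\ex A^2\le\theta_1\T(A)+C\delta^2m\hs A^2 .
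\end{equation}
If $\hs Q^2\ge2n$ and $\E(Q)\le2mn$, then
\begin{equation}\label{e:apriori}
\T(Q)+m(\hs Q^2-2n)+\alpha\ex Q^2\lesssim\delta^2mn,\qquad \|E^{-1}\alpha R_Q\|^2\lesssim\delta^2n.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $\frac{\alpha\pi}4|p|\le\theta_1(E-m)+C\delta^2m$. For $\tau\le\delta^{-2}$ this follows from $\alpha|p|=\delta m\tau$ and $E-m\gtrsim m\min(\tau,\tau^2)$. For $\tau\ge\delta^{-2}$ it follows from Lemma \ref{l:D} and $E-m\ge(1-2\delta)E$. This proves \eqref{e:form}. Hence $\E(Q)\ge(1-\theta_1)\T(Q)+m(1-C\delta^2)\hs Q^2$, and \eqref{e:apriori} follows with the help of \eqref{e:form} and \eqref{e:kato}.
\end{proof}

\subsection{Structure of the variational sets}

The results of this subsection are proved in Section \ref{s:tech}. Consider the \emph{real} Hilbert space
\[
\mathfrak h=\{f\in\hl:\ \Theta f=f,\ i\Is f=f\}=\bigoplus_\nu\mathfrak h_\nu,\qquad \mathfrak h_\nu=\mathfrak h\cap\Ker(J_3-\nu).
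\]
Let $\mathscr O$ be the group of orthogonal operators $U=\bigoplus U_\nu$ on $\mathfrak h$ such that $1-U\in\mathfrak S_2$. Set $\varsigma_\nu(U)=(-1)^{\dim\Ker(1+U_\nu)}$.

\begin{proposition}\label{p:O}
The map $P\mapsto U=(1-2P)\Sigma_0|_{\mathfrak h}$ is a bijection from $\mathscr A$ onto $\mathscr O$. Its inverse is given by $Q=Q[1-U]$, where $Q[Z]$ is the self-adjoint operator defined by
\[
2Q[Z]\Sigma_0f=Zf,\qquad 2Q[Z]f=\Sigma_0Z^Tf\qquad(f\in\mathfrak h).
\]
For $Z=1-U$ we have $Z_s:=\frac12(Z+Z^T)\ge0$ and $\Tr(EQ^2)=\Tr_{\mathfrak h}(EZ_s)$. The map $\varsigma_\nu$ is a group homomorphism, and $P$ is $\nu$-odd if and only if $\varsigma_\nu(U)=-1$.
\end{proposition}

The next lemma cuts a state in two while keeping track of the parity.

\begin{lemma}\label{l:cut}
Let $1-Z\in\mathscr O$, and let $\Pi$ be a finite-rank orthogonal projector on $\mathfrak h$ commuting with $J_3$. There is a random pair $(Y',Y'')$, taking finitely many values, such that $1-Y'$ and $1-Y''$ belong to $\mathscr O$ and
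\[
\mathbb EY'=\Pi Z\Pi,\qquad \mathbb EY''=\Pi^\perp Z\Pi^\perp,\qquad \varsigma_\nu(1-Y')\,\varsigma_\nu(1-Y'')=\varsigma_\nu(1-Z).
\]
\end{lemma}

For $\kappa\ge1$, let $\mathscr S_\kappa$ be the space of self-adjoint, $\mathbf{SU}(2)$-invariant, Hilbert-Schmidt operators on $\hk\kappa\oplus\hk{-\kappa}$.

\begin{lemma}\label{l:sector}
\begin{enumerate}
\item The identity map from $(\mathscr S_\kappa,\hs\cdot)$ to $(\mathscr S_\kappa,\ex\cdot)$ is compact. Its norm tends to $0$ as $\kappa\to\infty$.
\item If $q\in\mathscr S_\kappa$ and $\widehat q(p,p')$ is supported in $\{|p|,|p'|\ge\La/2\}$, then, uniformly in $\kappa$,
\[
\ex q^2\lesssim\iint(2\La-|p|-|p'|)\,|\widehat q(p,p')|^2\,dp\,dp'.
\]
\end{enumerate}
\end{lemma}

\subsection{Form of trial states}

\begin{lemma}\label{l:trial}
Assume \eqref{H}. Fix $\kappa\ne0$, a sign $\eps$ and an integer $l\ge1$. For large $R$ there is a sum $V_R\subset\hk\kappa\cap\Ran\mathcal P^0_\eps$ of $l$ orthogonal shells whose unit vectors $f$ satisfy
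\begin{equation}\label{e:trial}
\|(E-m)f\|\lesssim R^{-2},\qquad \||x|f\|\lesssim R,\qquad \|f\|_{L^\infty}\lesssim R^{-3/2}.
\end{equation}
For each fixed $A\in\mathfrak S_2$ we have, uniformly in such $f$,
\begin{equation}\label{e:trial2}
\|R_Af\|=O(R^{-1}),\qquad\langle f,R_Af\rangle=o(R^{-1}).
\end{equation}
Finally, let $N\neq0$ be a sum of a fixed number of terms $\pm\pr f$, with orthonormal $f$ satisfying \eqref{e:trial}. Then $R^{-1}\lesssim\ex N^2\lesssim R^{-1}$.
\end{lemma}

\begin{proof}
Let $E(r_0)=m$ with $0\le r_0<\La$. Let $Y$ run through the $2|\kappa|$-dimensional space of spinors on $\mathbb S^2$ with $\mathbf KY=\kappa Y$ and $\beta Y=\eps Y$. Put
\[
Y_r(\omega)=\Big(\cos\tfrac{\vt(r)}2+\eps\sin\tfrac{\vt(r)}2\,\ba\cdot\omega\Big)Y(\omega)=\frac{\mathcal P^0_\eps(r\omega)Y(\omega)}{\cos(\vt(r)/2)} .
\]
Let $\zeta$ run through an $l$-dimensional space of functions in $C_c^\infty(1,2)$ with $\int\zeta=0$. The formula
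\[
\widehat f(r\omega)=R^{1/2}r^{-1}\zeta\big(R(r-r_0)\big)Y_r(\omega)
\]
defines an equivariant isometry $\zeta\otimes Y\mapsto f$, and we let $V_R$ be its range.

The first bound in \eqref{e:trial} holds because $E(r)-m=O((r-r_0)^2)$. The second follows by differentiating $\widehat f$, since $r\ge1/R$ on its support. For the third, write
\[
f(x)=R^{1/2}\int\zeta\big(R(r-r_0)\big)\Phi(r,x)\,dr,\qquad\Phi(r,x)=(2\pi)^{-3/2}r\int_{\mathbb S^2}Y_r(\omega)e^{ir\omega\cdot x}d\omega .
\]
For smooth $g$ one has $\int_{\mathbb S^2}g(\omega)e^{iy\cdot\omega}d\omega=O(|y|^{-1})$. Hence $\partial_r\Phi$ is bounded for $r$ near $r_0$, uniformly in $x$. The third bound now follows from $\int\zeta=0$.

Splitting the integral at $|x-y|=R$, we get $|f|^2*|x|^{-s}\lesssim R^{-s}$ for $s=1,2$. By the Cauchy-Schwarz inequality this gives $\|R_Af\|\lesssim\hs A/R$, and also $\ex N^2\lesssim1/R$. The kernels $Rf(x)f(y)^*/|x-y|$ are bounded in $L^2$ and tend to $0$ in $L^2_{\mathrm{loc}}$. So they tend weakly to $0$, which completes the proof of \eqref{e:trial2}. The lower bound on $\ex N$ comes from H\"older's inequality $\hs N^3\le\ex N^2\,\||x-y|N\|_{L^2}$.
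\end{proof}

\section{Proof of Theorems \ref{t:para} and \ref{t:shell}}

\subsection{The dipositronium and the higher shells: existence}

Assume \eqref{H}, and let $e(\bn)$ be the infimum of the energy on $\mathscr W_\bn$. For $\bn=0$ the minimizer is $\PP$, so let $\bn\ne0$. Adding or removing the shells of Lemma \ref{l:trial} and their charge conjugates gives
\[
e(\bn)\le2m|\bn|+O(R^{-2})-cR^{-1}<2m|\bn|.
\]

\paragraph{Convergence in the exchange norm.}
By \eqref{e:coer} we may take a minimizing sequence with $Q_k\rightharpoonup A$ in $\mathfrak S_2$. Let the superscripts $\le J$ and $>J$ denote restriction to the sectors $|\kappa|\le J$ and $|\kappa|>J$. If $J$ lies beyond the support of $\bn$, then $\PP+Q_k^{\le J}\in\mathscr W_\bn$, and
\[
\E(Q_k)=\E(Q_k^{\le J})+\E(Q_k^{>J})-\alpha\langle Q_k^{\le J},Q_k^{>J}\rangle_{\mathrm{Ex}},\qquad \E(Q_k^{>J})\ge0 .
\]
By Lemma \ref{l:sector}, $Q_k^{\le J}\to A^{\le J}$ in the exchange norm. So the scalar product tends to $\langle A^{\le J},A^{>J}\rangle_{\mathrm{Ex}}$, which tends to $0$ as $J\to\infty$. A diagonal argument gives a minimizing sequence converging to $A$ in the exchange norm.

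Let $H=\D-\alpha R_A$. Define $P_*$ as $\chi_{(-\infty,0]}(H)$ on the sectors $\kappa>0$, and as $\chi_{(-\infty,0)}(H)$ on the sectors $\kappa<0$. Then $P_*\in\mathscr W$. On $\mathscr W_\bn$ the left side of \eqref{e:lin} is at least $e(\bn)$, and it tends to $e(\bn)$ along our sequence. Therefore
\begin{equation}\label{e:linW}
e(\bn)=c_A+\inf_{P\in\mathscr W_\bn}\Tr\big(|H|(P-P_*)^2\big).
\end{equation}

\paragraph{The linear problem.}
For $\kappa\ge1$ put $l_\kappa=n_\kappa-n_\kappa(P_*)$ and $\eps_\kappa=\sgn l_\kappa$. We modify $P_*$ in $\hk\kappa$ as follows. If $l_\kappa>0$, we fill the $l_\kappa$ lowest shells of $H$ with eigenvalues in $(0,m)$. If $l_\kappa<0$, we empty the $|l_\kappa|$ highest shells with eigenvalues in $(-m,0]$. If there are fewer than $|l_\kappa|$ such shells, we use all of them and call $\kappa$ \emph{deficient}. We make the conjugate changes in $\hk{-\kappa}$. This defines a state $P'=\PP+Q'\in\mathscr W$, whose label we call $\bn'$.

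Let $P\in\mathscr W_\bn$. On $\hk\kappa$, the operator $P-P_*$ has the eigenvalue $\eps_\kappa$ with multiplicity at least $2\kappa|l_\kappa|$. The eigenvectors lie in $\Ker P_*$ if $l_\kappa>0$, and in $\Ran P_*$ if $l_\kappa<0$. By the min-max principle and \eqref{e:linW},
\begin{equation}\label{e:low}
e(\bn)\ge c_A+\Tr\big(|H|(P'-P_*)^2\big)+2m|\bn-\bn'|.
\end{equation}

\paragraph{No sector is deficient.}
Suppose that $\bn'\ne\bn$. For each deficient $\kappa$, take $V_R$ from Lemma \ref{l:trial}, with $\eps=\eps_\kappa$ and $l=|n_\kappa-n'_\kappa|$. Its unit vectors satisfy
\[
\|(\eps H-m)f\|=O(R^{-1}),\qquad\langle f,(\eps H-m)f\rangle=o(R^{-1}).
\]
As $\kappa$ is deficient, $\eps H|_{\hk\kappa}$ has no spectrum in some interval $(m-\eta,m)$. Hence $\widetilde f=\chi_{[m,\infty)}(\eps H)f$ satisfies $\|f-\widetilde f\|=O(R^{-1})$ and $\langle\widetilde f,(|H|-m)\widetilde f\rangle=o(R^{-1})$.

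Let $N_{\kappa,R}$ be the projector onto the space spanned by these $\widetilde f$, and put
\[
N_R=\sum_{\kappa\text{ deficient}}\eps_\kappa\big(N_{\kappa,R}-\Ch N_{\kappa,R}\Ch\big).
\]
Then $P'+N_R\in\mathscr W_\bn$ and $N_R(P'-P_*)=0$. Moreover $\Tr(|H|N_R^2)=2m|\bn-\bn'|+o(R^{-1})$. By \eqref{e:lin} and \eqref{e:low},
\[
\E(Q'+N_R)\le e(\bn)+o(R^{-1})-\tfrac\alpha2\ex{Q'-A+N_R}^2 .
\]
The operator $N_R$ differs by $O(R^{-1})$ in $\mathfrak S_2$ from the one built with the spaces $V_R$. So $\ex{N_R}^2$ is of exact order $R^{-1}$. Whether or not $Q'=A$, it follows that $\ex{Q'-A+N_R}^2\gtrsim R^{-1}$ for large $R$. Thus $\E(Q'+N_R)<e(\bn)$, a contradiction.

\paragraph{Conclusion.}
We have $P'\in\mathscr W_\bn$, and \eqref{e:low} becomes $e(\bn)\ge\E(Q')+\frac\alpha2\ex{Q'-A}^2$. So $P'$ is a minimizer, $Q'=A$, and $P'$ commutes with $H=D_{Q'}$.

The equality $Q'=A$ holds for every admissible choice of shells. Hence no eigenspace of $H|_{\hk\kappa}$ is partially filled, and $P'=\chi_{(-\infty,\mu_\kappa)}(H)$ on $\hk\kappa$ with $|\mu_\kappa|<m$. The argument applies to any minimizer, by taking a constant sequence. This proves point 2 of Theorem \ref{t:shell} and the sufficiency of \eqref{H}.

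\subsection{A spectral gap uniform in the number of pairs}

We prove point 3 of Theorem \ref{t:shell}. Let $P$ be a minimizer, and put $B=\alpha R_Q$ and $H=\D-B$. It suffices to show that $\|E^{-1}B\|<1$. Indeed, $\D-tB$ is then invertible for $t\in[0,1]$, and its negative spectral projectors form a continuous path in $\mathscr W$. So $\bn(P_*)=0$ and $l_\kappa=n_\kappa$, which is \eqref{e:shell}.

For $\La$ large in terms of $|\bn|$, the bound follows from Lemma \ref{l:weak} and \eqref{e:apriori}. Let now $\alpha\le1/16$. For $\eta\ge2m$ consider the Fourier multipliers
\[
w_\eta=\frac{\eta^2}{p^2+\eta^2},\qquad b_\eta=\frac{\eta^2}{4\sqrt{p^2+\eta^2}}.
\]
We claim that
\begin{equation}\label{e:boot}
\pm B\le b_\eta\quad\Longrightarrow\quad\pm B\le5\pi\alpha\,b_\eta .
\end{equation}
The hypothesis of \eqref{e:boot} holds for large $\eta$, thanks to the cut-off. We have $5\pi\alpha<1$, and $b_{\eta'}\ge(\eta'/\eta)^2b_\eta$ for $\eta'\le\eta$. So finitely many applications of \eqref{e:boot} give $\pm B\le b_{2m}\le m/2$, as required.

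\paragraph{Proof of \eqref{e:boot}.}
Assume $\pm B\le b_\eta$, so that $\|B\|\le\eta/4$. Let
\[
\varphi(x)=\frac x{\sqrt{x^2+\eta^2}}=\frac2\pi\int_0^\infty\mathrm{Re}\,\frac{1}{x+i\sqrt{\eta^2+s^2}}\,ds .
\]
We estimate the three terms of
\[
2Q=\big[\Sigma_0-\varphi(\D)\big]+\big[\varphi(\D)-\varphi(H)\big]+\big[\varphi(H)-(1-2P)\big].
\]

\noindent -- The first term is bounded in absolute value by $1-\varphi(\D)^2\le w_\eta$.

\noindent -- Write $B=b_\eta^{1/2}B'b_\eta^{1/2}$ with $\|B'\|\le1$. For $t\ge\eta$ the resolvent series gives
\[
\big|\langle f,[(H+it)^{-1}-(\D+it)^{-1}]f\rangle\big|\le\tfrac43\big\langle f,b_\eta(E^2+t^2)^{-1}f\big\rangle .
\]
Integrating, we see that the second term and its opposite are at most $\frac43b_\eta(E^2+\eta^2)^{-1/2}\le\frac13w_\eta$.

\noindent -- The involution $1-2P$ commutes with $H$ and equals $\sgn H$ where $|H|\ge m$. Where $|H|<m$ we have $|\varphi(H)|\le\frac12$. So the third term is bounded in absolute value by $2(1-\varphi(H)^2)=2\eta^2(H^2+\eta^2)^{-1}$. This is at most $\frac{32}9w_\eta$, because $\|(H+i\eta)f\|\ge\frac34\|(\D+i\eta)f\|$.

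Altogether $\pm Q\le\frac52w_\eta$. The operator $R_Q$ is the compression of $(2\pi^2)^{-1}\int e^{ikx}Qe^{-ikx}|k|^{-2}dk$, and this expression preserves operator inequalities. Therefore
\[
\pm B\le\frac{5\alpha}{4\pi^2}\int_{\mathbb R^3}\frac{w_\eta(p-k)}{|k|^2}\,dk=\frac{5\alpha}2\,\frac{\eta^2}{|p|}\arctan\frac{|p|}\eta\le5\pi\alpha\,b_\eta .
\]
In the last step we used $\arctan t\le\frac\pi2t(1+t^2)^{-1/2}$. \qed

\subsection{Non-existence when \eqref{H} fails}

Assume that $E(p)>m=E(\La)$ for all $|p|<\La$. Put $t(p,p')=2\La-|p|-|p'|$. Given $q\in\mathscr S_\kappa$ and $0<\eta<\La/2$, split $q=q_1+q_2$ with $\widehat q_1=\widehat q\,1_{t\le\eta}$. Both parts belong to $\mathscr S_\kappa$.

By Lemma \ref{l:sector}(2) and Lemma \ref{l:D}(3), $\ex{q_1}^2\le o(1)\T(q)$ as $\eta\to0$, uniformly in $\kappa$. For fixed $\eta$ we have $\hs{q_2}^2\le C_\eta\T(q)$, so Lemma \ref{l:sector}(1) gives $\ex{q_2}^2\le o(1)\T(q)$ as $\kappa\to\infty$. Hence
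\[
\ex q^2\le\epsilon_\kappa\T(q)\quad\text{on }\mathscr S_\kappa,\qquad\text{with }\epsilon_\kappa\to0.
\]

Let $\bn$ have a single non-zero entry $n_\kappa$. For $P\in\mathscr W_\bn$, let $q$ be the part of $Q$ in $\mathscr S_\kappa$. Then $\hs q^2\ge2|\bn|$. Since $\E(Q-q)\gtrsim\ex{Q-q}^2$, we obtain for large $\kappa$
\[
\E(Q)=\E(q)+\E(Q-q)-\alpha\langle q,Q-q\rangle_{\mathrm{Ex}}\ge m\hs q^2+(1-C\epsilon_\kappa)\T(q)>2m|\bn| .
\]
On the other hand, shells with momenta concentrating on $|p|=\La$ show that $e(\bn)\le2m|\bn|$. So $e(\bn)$ is not attained. Together with Lemma \ref{l:D}(2), this ends the proof of Theorem \ref{t:shell}. \qed

\subsection{The para-positronium: upper bound}\label{ss:upper}

For a unit vector $\psi$ write $N_\psi=\pr\psi-\pr{\Is\psi}$. Suppose that $\psi\in\Ran\PPP$, $\Theta\psi=\psi$ and $J_3\psi=\nu\psi$. Then $\PP+N_\psi$ is $\nu$-odd, and
\begin{equation}\label{e:N}
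\Tr(EN_\psi^2)=2\langle\psi,E\psi\rangle,\qquad\tfrac12\ex{N_\psi}^2=D(|\psi|^2,|\psi|^2)-D(\psi^*\Is\psi,\psi^*\Is\psi).
\end{equation}

\noindent -- \emph{If \eqref{H} holds, then $e_\nu<2m$ for all $\nu$.} Take $f\in V_R\subset\Ran\PPP$ as in Lemma \ref{l:trial}, with $\kappa>|\nu|$ and $J_3f=\nu f$. One of the vectors $f+\Theta f$ and $i(f-\Theta f)$ has norm at least $1$; let $\psi$ be its normalization. It satisfies \eqref{e:trial}, so $\E(N_\psi)\le2m+O(R^{-2})-cR^{-1}<2m$ for large $R$.

\medskip
\noindent -- \emph{If \eqref{H} fails, we still have $e_{1/2}<2m$.} In this case $m=E(\La)$ and $\La<\alpha/2<2/\pi$. Put $a=\alpha/\pi$. We use the classical formula
\begin{equation}\label{e:F}
\frac\alpha{4\pi^2}\int_{B_\La}\frac{dq}{|p-q|^2}=a\La F\Big(\frac{|p|}\La\Big),\qquad F(x)=\frac12+\frac{1-x^2}{4x}\log\frac{1+x}{1-x}.
\end{equation}
We have $F(0)=1=\max F$ and $F(1)=\frac12$, and the mean of $F(|\cdot|)$ over the unit ball is $\frac34$. Take
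\[
\widehat\psi(p)=|B_\La|^{-1/2}\big(\cos\tfrac\vt2+\sin\tfrac\vt2\,\ba\cdot\omega\big)(1,0,0,0)^T,\qquad p\in B_\La,
\]
and let $L=\sqrt{1+\La^2}$, so that $\cos\vt\ge1/L$. Equation \eqref{e:scf} gives
\[
E(p)\le\sqrt{1+p^2}+a\La F(|p|/\La),\qquad m\ge\frac{g_0(\La)+\La g_1(\La)}L\ge L+\frac{a\La}{2L^2}.
\]
Since $\sqrt{1+p^2}\le L-(\La^2-p^2)/(2L)$, we get $\langle\psi,E\psi\rangle\le L-\La^2/(5L)+\frac34a\La$.

The $(1,1)$ and $(3,3)$ entries of $\widehat N_\psi(p,p')$ are opposite to each other. The first is real, and on $B_\La\times B_\La$ it is at least
\[
|B_\La|^{-1}\cos\frac{\vt(|p|)+\vt(|p'|)}2\ge\frac1{L|B_\La|}.
\]
In Fourier variables the exchange form has a positive kernel, and it acts on each entry separately. Comparing with the constant kernel, we find
\[
\tfrac12\ex{N_\psi}^2\ge\frac1{L^2}\,\frac{4\La}\pi\int_0^1\Big(1-\frac{3s}2+\frac{s^3}2\Big)^2ds=\frac{33\La}{35\pi L^2}.
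\]
The polynomial is the relative overlap of two balls of radius $\La$ whose centres are at distance $2\La s$. Therefore
\[
\E(N_\psi)-2m\le a\La\Big(\frac32-\frac{68}{35L^2}\Big)-\frac{2\La^2}{5L}.
\]
If $\La\le\frac12$, the bracket is negative. If $\frac12\le\La\le\frac2\pi$, the bracket is less than $\frac18$; as $a<\frac12$, the right side is then less than $\frac\La{16}-\frac\La6<0$.

\subsection{Existence of a minimizer for $e_\nu$}

We fix $\nu$ with $e_\nu<2m$, and we say odd for $\nu$-odd.

\paragraph{No vanishing.}
Let $P$ be odd. Choose a unit vector $\psi=\Theta\psi$ in $\Ker(Q-1)\cap\Ker(J_3-\nu)$. Then $\psi\in\Ran P\cap\Ran\PPP$, and
\begin{equation}\label{e:split}
Q=N_\psi+\gamma,\qquad N_\psi\gamma=0.
\end{equation}
If $\E(Q)\le2m$, then \eqref{e:coer} and \eqref{e:N} give
\begin{equation}\label{e:van}
\E(Q)\ge2m+\E(\gamma)-C\,D(|\psi|^2,|\psi|^2)^{1/2},
\end{equation}
with $C$ independent of $\nu$. By Hardy's inequality we have, for all $R>0$,
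\begin{equation}\label{e:van2}
D(|\psi|^2,|\psi|^2)\le R^{-1}+2\La\sup_x\|\psi\|_{L^2(B(x,R))}.
\end{equation}
Along a minimizing sequence, the mass of $\psi_k$ in some ball $B(x_k,R)$ is thus bounded from below. As $|\psi_k|^2$ is invariant under rotations about the third axis, the points $x_k$ stay at bounded distance from this axis.

After translating along the axis and extracting, we have $\psi_k\rightharpoonup\psi\ne0$ and $Q_k\rightharpoonup A$. Since $\psi\in\Ran\PPP$, we have $\langle\psi,Q_k\psi\rangle=\langle\psi,P_k\psi\rangle\ge|\langle\psi,\psi_k\rangle|^2$. Hence $A\ne0$.

\paragraph{No dichotomy.}
Write $Q_k=Q[Z_k]$ and $A=Q[Z]$ as in Proposition \ref{p:O}. Then $Z_k\rightharpoonup Z\ne0$, and $Z_s$ is trace-class by Fatou's lemma. Put
\[
\|Y\|_*^2=\tfrac\alpha2\ex{Q[Y]}^2,\qquad G(Y)=\Tr_{\mathfrak h}(EY_s)-\|Y\|_*^2 .
\]
When $1-Y\in\mathscr O$, the number $G(Y)$ is the energy of the corresponding state.

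Let $\Pi$ be as in Lemma \ref{l:cut}. Then $\Pi(Z_k-Z)$ and $(Z_k-Z)\Pi$ tend to $0$ for $\|\cdot\|_*$. Indeed, the corresponding kernels are finite sums of terms $f(x)f_k(y)^*$ and of their adjoints, with $f$ fixed and $f_k\rightharpoonup0$ in $\hl$. The squared exchange norm of such a term is $\int|f_k|^2(|f|^2*|x|^{-1})$. It tends to $0$ because $f_k\to0$ in $L^2_{\mathrm{loc}}$, while the potential is bounded and vanishes at infinity.

Let $Z_k'=\Pi Z_k\Pi$, $Z_k''=\Pi^\perp Z_k\Pi^\perp$ and $X_k=Z_k-Z_k'-Z_k''$. As $k\to\infty$, the four quantities
\[
\|Z_k'-Z\|_*,\qquad\|X_k\|_*,\qquad\Tr_{\mathfrak h}\big(E(X_k)_s\big),\qquad\langle Z_k',Z_k''\rangle_*
\]
converge to the same expressions with $Z$ in place of $Z_k$. These limits tend to $0$ when $\Pi$ increases to the identity. By a diagonal choice $\Pi=\Pi_k$ we get
\[
G(Z_k')+G(Z_k'')\to e_\nu,\qquad\|Z_k'-Z\|_*\to0 .
\]

Now apply Lemma \ref{l:cut} to $Z_k$ and $\Pi_k$. As $G$ is a linear form minus a squared Hilbert norm,
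\[
G(Z_k')=\mathbb E\big[G(Y')+\|Y'-Z_k'\|_*^2\big],\qquad G(Z_k'')\ge\mathbb E\,G(Y'').
\]
So some value $(Y_k',Y_k'')$ of the random pair satisfies
\[
G(Y_k')+G(Y_k'')+\|Y_k'-Z_k'\|_*^2\le e_\nu+o(1).
\]
Exactly one of the two corresponding states is odd, and its energy is at least $e_\nu$. Consequently $\|Y_k'-Z\|_*\to0$, and the energy of the even state tends to $0$. Since $Z\ne0$, \eqref{e:coer} shows that the even state is not the one given by $Y_k'$, for large $k$. Thus $Q[Y_k']$ is a minimizing sequence for $e_\nu$ which converges to $A$ in the exchange norm.

\paragraph{The linear problem.}
The operator $H=\D-\alpha R_A$ commutes with $J_3$ and $\Theta$, and it anticommutes with $\Is$. On each $\mathfrak h_\nu$, the operator $M=H\Sigma_0|_{\mathfrak h}$ is a compact perturbation of $E$, so it has index zero. Hence $M=U_*|M|$, with $U_*$ orthogonal and commuting with $J_3$.

The projector $P_*=\PP+Q[1-U_*]$ satisfies $(1-2P_*)H=|H|$. So Lemma \ref{l:lin} applies, and $P_*\in\mathscr A$. As for \eqref{e:linW}, we obtain
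\begin{equation}\label{e:linA}
e_\nu=c_A+\inf_{P\text{ odd}}\Tr\big(|H|(P-P_*)^2\big).
\end{equation}

\noindent -- If $P_*$ is odd, the infimum is attained at $P=P_*$. In this case we set $\mu=0$.

\noindent -- If $P_*$ is even, let $\mu$ be the bottom of the spectrum of $|H|$ on $\Ker(J_3-\nu)$. For $P$ odd, $U_*^{-1}U$ has the eigenvalue $-1$ in $\mathfrak h_\nu$. So $P-P_*$ has the eigenvalues $\pm1$ in $\Ker(J_3-\nu)$, and the trace in \eqref{e:linA} is at least $2\mu$. Hence $2\mu\le e_\nu<2m$, and $\mu$ is an eigenvalue of $|H|$. By symmetry there is a unit vector $\psi_a=\Theta\psi_a$ with
\[
J_3\psi_a=\nu\psi_a,\qquad P_*\psi_a=0,\qquad H\psi_a=\mu\psi_a .
\]
The state $P=P_*+N_{\psi_a}$ is odd, because $U_*^{-1}U$ is a reflection in a vector of $\mathfrak h_\nu$. It attains the infimum.

In both cases $e_\nu=c_A+2\mu$. By \eqref{e:lin}, every $P$ attaining the infimum in \eqref{e:linA} is a minimizer for $e_\nu$ and satisfies $Q=A$. In particular there is only one such $P$. It commutes with $H=D_Q$, so it is a critical point. The argument applies to every minimizer, by taking a constant sequence.

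\subsection{The equation, and the limit $|\nu|\to\infty$}

We first show that a minimizer satisfies \eqref{e:para} as soon as
\begin{equation}\label{e:XT}
\alpha\ex Q^2<\Tr(EQ^2).
\end{equation}
Identity \eqref{e:lin}, with $A=Q$ and evaluated at the state $\PP$, gives $c_A\le\frac\alpha2\ex Q^2$. Hence $2\mu=e_\nu-c_A\ge\Tr(EQ^2)-\alpha\ex Q^2>0$. So $P_*$ is even, and $H$ has no kernel in the sector $\nu$.

Suppose that $H$ has a kernel in another sector. It contains a unit vector $\psi'=\Theta\psi'$ with $P_*\psi'=0$. Then $P+N_{\psi'}$ also attains the infimum in \eqref{e:linA}, contrary to uniqueness. Thus $P_*=\chi_{(-\infty,0)}(H)$, which is \eqref{e:para}.

Inequality \eqref{e:XT} holds in each of the following cases.
\begin{enumerate}
\item[(a)] $\alpha\le2/\pi$. This follows from \eqref{e:kato} and $|p|<E$.
\item[(b)] $\alpha\La<\pi/2$. By \eqref{e:F} and Schur's test, the compression of $|x|^{-1}$ to $\hl$ has norm at most $2\La/\pi$, while $E\ge1$.
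\item[(c)] $\La>1$ and $\delta$ is small, in particular $\La\ge\La_0$. This follows from \eqref{e:apriori}.
\item[(d)] $|\nu|$ is large, for fixed $\alpha$ and $\La$ satisfying \eqref{H}.
\end{enumerate}

To prove (d), decompose the minimizers as in \eqref{e:split}. The components of $\psi$ are eigenvectors of $L_3$ with eigenvalues $\nu\mp\frac12$. Therefore
\[
\int\frac{|\psi|^2}{x_1^2+x_2^2}\le\frac{\La^2}{(|\nu|-\frac12)^2}.
\]
Together with the axial symmetry of $|\psi|^2$, this shows that the supremum in \eqref{e:van2} tends to $0$ as $|\nu|\to\infty$, for each $R$. So $D(|\psi|^2,|\psi|^2)\to0$. By \eqref{e:van}, $e_\nu\to2m$ and $\E(\gamma)\to0$. Hence $\ex Q\to0$, whereas $\Tr(EQ^2)\ge2m$.

This proves point 2 of Theorem \ref{t:para}, and thereby point 1 for $\La\ge\alpha/2$. If $\La<\alpha/2$, we have $e_{1/2}<2m$ by Subsection \ref{ss:upper}, and case (b) applies. So point 1 holds for all $\La>0$.

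\subsection{The Pekar limit}\label{ss:nr}

Let $\La>1$ and $\delta\to0$. We use Lemma \ref{l:weak}, and we note that $\tau=\delta\lambda|p|$ and $\alpha/\lambda=\delta^2m$.

\paragraph{Upper bound.}
Let $\phi$ be real, radial and normalized, with $\widehat\phi$ compactly supported. Take
\[
\widehat\psi(p)=\lambda^{3/2}\widehat\phi(\lambda p)\big(\cos\tfrac\vt2+\sin\tfrac\vt2\,\ba\cdot\omega\big)(1,0,0,0)^T .
\]
Its support lies in $B_\La$ for small $\delta$, since $1/\lambda\le\delta m\le2\delta\La$. On this support $\tau$ and $\vt$ are $O(\delta)$. By \eqref{e:N}, $(\E(N_\psi)-2m)/(\delta^2m)$ tends to the Pekar energy of $\phi$. By density, $e_{1/2}\le2m+\delta^2m(E_{\mathrm{PT}}+o(1))$.

\paragraph{Lower bound.}
Let $Q=N_\psi+\gamma$ be a minimizer, decomposed as in \eqref{e:split}. By \eqref{e:apriori},
\[
\T(Q)=\T(N_\psi)+\T(\gamma)\lesssim\delta^2m,\qquad\hs\gamma\lesssim\delta .
\]
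Let $\Pi$ be the Fourier multiplier $1_{\tau^2\le\delta}$, and put $Q_1=\Pi Q\Pi$, $Q_2=Q-Q_1$. Then $\T(Q)=\T(Q_1)+\T(Q_2)$. It follows that $\hs{Q_2}^2\lesssim\delta$ and $\hs{\nabla Q_1}\lesssim1/\lambda$. By \eqref{e:kato} and \eqref{e:form},
\[
\alpha|\langle Q_1,Q_2\rangle_{\mathrm{Ex}}|\lesssim\delta^{5/2}m,\qquad\tfrac\alpha2\ex{Q_2}^2\le\T(Q_2)+C\delta^3m .
\]
Hence $\E(Q)\ge2m+\T(Q_1)-\frac\alpha2\ex{Q_1}^2-C\delta^{5/2}m$.

Next, $\T(\Pi\gamma\Pi)+\alpha\ex{\Pi\gamma\Pi}^2\lesssim\delta m\hs\gamma^2\lesssim\delta^3m$. By the Cauchy-Schwarz inequality we may thus replace $Q_1$ by $\Pi N_\psi\Pi$, with an error $O(\delta^{5/2}m)$. The function $\phi=\lambda^{3/2}(\Pi\psi)(\lambda\,\cdot)$ is bounded in $H^1$, and $\|\phi\|^2=1-O(\delta)$. We obtain
\[
e_{1/2}\ge2m+\delta^2m\big(\|\nabla\phi\|^2-D(|\phi|^2,|\phi|^2)+o(1)\big).
\]
This proves the energy asymptotics, and shows that the functions $\phi/\|\phi\|$ form a minimizing sequence for $E_{\mathrm{PT}}$.

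Such sequences are precompact in $L^2$ up to translations \cite{Lieb77,Lions}; for spinors, tightness follows from the scalar result applied to $|\phi|$. The limit has zero lower spinor, because $\Pi\psi\in\Ran\PPP$ and $\vt\lesssim\delta^{1/2}$ on its Fourier support.

\paragraph{The electron.}
The eigenvalue equation gives $(E+\mu)\PP\psi_a=-\alpha\PP R_Q\psi_a$. So $\|\PP\psi_a\|\lesssim\delta$, by \eqref{e:apriori}. From $P\psi_a=\psi_a$ we get $\PPP\psi_a=\langle\psi,\psi_a\rangle\psi+\PPP\gamma\psi_a$. Hence $\psi_a=\langle\psi,\psi_a\rangle\psi+O(\delta)$ in $L^2$. This ends the proof of Theorem \ref{t:para}. \qed

\section{Proofs of the results on the variational sets and on $\D$}\label{s:tech}

\subsection{Proof of Propositions \ref{p:comp} and \ref{p:O}}

\paragraph{Case of $\mathscr W$.}
The label is locally constant. Every label occurs, as one sees by adding and removing shells. Let $P,P'$ have the same label, and work on $\bigoplus_{\kappa>0}\hk\kappa$.

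The finite-dimensional spaces $\Ker(P-P'\mp1)$ carry equivalent representations in each sector. Using an intertwiner, we rotate one onto the other through the angle $\frac\pi2$. On the orthogonal complement of their sum, the unitary operator $(1-2P')(1-2P)$ does not have $-1$ in its spectrum, and we take half of its principal logarithm.

We obtain a skew-adjoint $X\in\mathfrak S_2$, commuting with $\mathbf{SU}(2)$ and $\mathbf K$, such that $e^XPe^{-X}=P'$. Extend $X$ to the sectors $\kappa<0$ by $\Ch X\Ch$. Then $e^{tX}Pe^{-tX}$ is a path from $P$ to $P'$ in $\mathscr W$.

\paragraph{Case of $\mathscr A$.}
The self-adjoint involutions $i\Is$ and $\Sigma_0$ anticommute. Both commute with $\Theta$, $J_3$ and $E$. So $\hl$ is the complexification of $\mathfrak h\oplus\Sigma_0\mathfrak h\simeq\mathfrak h\oplus\mathfrak h$. In this decomposition, $P\in\mathscr A$ means exactly that
\[
1-2P=\begin{pmatrix}0&U\\U^T&0\end{pmatrix}\quad\text{with }U\in\mathscr O,\qquad\text{while}\quad\Sigma_0=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
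\]
The formulas for $Q$ and $\Tr(EQ^2)$ follow, since $Z^TZ=ZZ^T=2Z_s$. The space $\Ker(Q-1)$ is spanned by the vectors $f+\Sigma_0f$ with $Uf=-f$. This identifies the parity.

The non-real eigenvalues of $U_\nu$ come in conjugate pairs, so $\varsigma_\nu$ is locally constant. When $1-U$ has finite rank, $\varsigma_\nu(U)=\det U_\nu$. Such operators are dense in $\mathscr O$ by spectral truncation. Hence $\varsigma_\nu$ is multiplicative. \qed

\subsection{Proof of Lemma \ref{l:cut}}

Let $U=1-Z$. In each $\mathfrak h_\nu$, take the singular value decomposition of the map $\Pi:U^{-1}\Ran\Pi\to\Ran\Pi$. It gives an orthonormal basis $(f_i)$ of $\Ran\Pi$ and an orthonormal basis $(\cos\theta_i\,f_i+\sin\theta_i\,f_i')$ of $U^{-1}\Ran\Pi$. The vectors $f_i'$ with $\theta_i\ne0$ are orthonormal and lie in $\Ker\Pi$. We keep only these indices.

Let $O$ be the rotation by $\theta_i$ in each plane $(f_i,f_i')$, and the identity elsewhere. Then $W=UO$ commutes with $\Pi$, and
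\[
\Pi U\Pi+\Pi^\perp U\Pi^\perp=W\overline O,
\]
where $\overline O$ is multiplication by $\cos\theta_i$ on the $i$-th plane and the identity elsewhere.

Choose independent random signs $s_i$ with $\mathbb Es_i=\cos\theta_i$. Let $O_s$ be multiplication by $s_i$ on the $i$-th plane and the identity elsewhere. Put
\[
Y'=\Pi(1-WO_s),\qquad Y''=\Pi^\perp(1-WO_s).
\]
These operators have the required means. As $WO_s$ commutes with $\Pi$, both $1-Y'$ and $1-Y''$ belong to $\mathscr O$, and their product is $UOO_s$. Finally, $O$ and $O_s$ have determinant $1$ in each $\mathfrak h_\nu$. \qed

\subsection{Proof of Lemma \ref{l:sector}}

Let $q\in\mathscr S_\kappa$, and let $\theta$ be the angle between $\omega\in\mathbb S^2$ and $y\ne0$. We first show that, uniformly in $\kappa$,
\begin{equation}\label{e:ang}
|q(r\omega,y)|^2\lesssim\frac1{\sin\theta}\int_{\mathbb S^2}|q(r\omega',y)|^2d\omega'.
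\end{equation}
We may assume that $y$ lies on the third axis. By invariance under rotations about this axis, each entry of $q(r\,\cdot,y)$ is a combination of the spherical harmonics $Y^k_{\kappa-1}$ and $Y^k_\kappa$, for some $|k|\le1$. These satisfy $|Y_l^k|^2\lesssim1/\sin\theta$ uniformly in $l$, by the classical bounds on Jacobi polynomials \cite[Theorem 7.32.2]{Sz}. This proves \eqref{e:ang}. The same estimate holds for $\widehat q$.

\paragraph{Point 1.}
By \eqref{e:kato},
\[
\ex q^2\le R^{-1}\hs q^2+2\La\hs q\,\|q\,1_{|x-y|\le R}\|_{L^2}.
\]
Let $R'\ge2R$. On the region $\{|x-y|\le R,\ |y|\ge R'\}$ we have $\theta\lesssim R/R'$. By \eqref{e:ang}, the integral of $|q|^2$ over this region is $O(R/R')\hs q^2$. The remaining region $\{|x-y|\le R,\ |y|\le R'\}$ is bounded, so compactness follows from the cut-off and Rellich's theorem. For $\kappa\ge2$, the centrifugal barrier gives
\[
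\iint_{|y|\le R'}|q|^2\le\frac{R'^2\La^2}{\kappa(\kappa-1)}\hs q^2.
\]
This proves the statement on the norm.

\paragraph{Point 2.}
We have
\[
\ex q^2=\frac1{2\pi^2}\int d\ell\iint\frac{\Tr_{\mathbb C^4}\widehat q(p,p-\ell)^*\,\widehat q(k,k-\ell)}{|p-k|^2}\,dp\,dk .
\]
Fix $\ell\ne0$. On $\Omega=\{p:\La/2\le|p|,|p-\ell|\le\La\}$ put $t(p)=2\La-|p|-|p-\ell|$. Fix $p\in\Omega$, let $\theta$ be the angle between $p$ and $p-\ell$, and set
\[
V(h,s)=\big|\{k\in\Omega:\ t(k)\le h,\ |k-p|\le s\}\big|.
\]
Clearly $V\lesssim s^3$. Also $V\lesssim hs^2$, since the set lies in a spherical layer of thickness $h$.

For a third bound, use the coordinates $|k|$, $|k-\ell|$ and the azimuth about the axis $\mathbb R\ell$. The Jacobian is $|k||k-\ell|/|\ell|$. The distance from $p$ to the axis is $\varrho=|p||p-\ell|\sin\theta/|\ell|$, and on $B(p,s)$ the azimuth ranges over an interval of length $O(s/\varrho)$. So $V\lesssim h^2s/\sin\theta$. Taking a geometric mean, we get
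\[
V(h,s)\lesssim(\sin\theta)^{-1/2}\min\big(s^3,(hs)^{3/2}\big).
\]
Moreover $V(h,s)=0$ if $h\le t(p)/2$ and $s<t(p)/4$. Therefore
\[
\int_{\Omega\cap\{t\le h\}}\frac{dk}{|p-k|^2}=2\int_0^\infty V(h,s)\frac{ds}{s^3}\lesssim(\sin\theta)^{-1/2}\,h\min\Big(1,\sqrt{h/t(p)}\Big).
\]
Integration against $h^{-9/4}dh$ gives
\[
\int_\Omega\frac{t(k)^{-5/4}}{|p-k|^2}\,dk\lesssim(\sin\theta)^{-1/2}\,t(p)^{-1/4}.
\]
Schur's test with the weight $t^{-5/4}$ now yields $\ex q^2\lesssim\iint t\,(\sin\theta)^{-1/2}|\widehat q|^2$. The factor $(\sin\theta)^{-1/2}$ is removed by \eqref{e:ang}, because it is integrable on $(0,\pi)$. \qed

\subsection{Proof of Lemma \ref{l:D}}

Let $a=\alpha/\pi$. Integrating over the angles in \eqref{e:scf}, we obtain
\begin{equation}\label{e:rad}
g_0(r)=1+a\int_0^\La h_0(s/r)\cos\vt(s)\,ds,\qquad g_1(r)=r+a\int_0^\La h_1(s/r)\sin\vt(s)\,ds,
\end{equation}
where
\[
h_0(t)=\frac t2\log\Big|\frac{1+t}{1-t}\Big|,\qquad h_1(t)=\frac{1+t^2}{2t}h_0(t)-\frac t2 .
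\]
We have $0<h_1\le h_0$, and $h_0(t)\ge t^2$ on $(0,1)$. At infinity $h_0=1+O(t^{-2})$ and $h_1=\frac2{3t}+O(t^{-3})$. Formula \eqref{e:F} gives $\int_0^\infty(h_0-1)=0$. Note also that $g_0(0)=1+a\int_0^\La\cos\vt\le1+a\La$.

\paragraph{Point 1.}
By \eqref{e:rad}, $g_0+(g_1-r)\ge ar\int_0^1h_1$. Hence $E^2\ge r^2+g_0^2+(g_1-r)^2\ge(1+c\alpha^2)r^2$. The function $\frac{\alpha\pi}4(1+c\alpha^2)^{-1/2}$ is increasing, and we take for $\theta_0$ its value at $\alpha=4/\pi$.

\paragraph{The case $\La\ge\alpha/2$.}
By \eqref{e:rad}, $g_0(0)-g_0(\La)\le a\La\int_0^1(1-t^2)dt=\frac23a\La$. Using $a\le2\La/\pi$ and $a<4/\pi^2$, we get
\[
g_0(0)^2-g_0(\La)^2\le\tfrac23a\La\big(2+\tfrac43a\La\big)\le\Big(\frac8{3\pi}+\frac{128}{9\pi^4}\Big)\La^2<\La^2\le g_1(\La)^2 .
\]
So $E(0)<E(\La)$, and \eqref{H} holds.

\paragraph{Behaviour at the cut-off.}
Let $|p_1|=\La$, $p\in B_\La$ and $\rho=|p-p_1|$. The difference $\Delta(q)=|p-q|^{-2}-|p_1-q|^{-2}$ is $O(\rho|p_1-q|^{-3})$ for $|p_1-q|\ge2\rho$. The integral of $|\Delta|$ over $|p_1-q|\le2\rho$ is $O(\rho)$. Since $E\ge1$, equation \eqref{e:scf} gives
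\[
|u(p)-u(p_1)|\le2|d(p)-d(p_1)|\lesssim\rho\big(1+\log(2\La/\rho)\big)\lesssim\sqrt{\La\rho}.
\]
The same bounds on $\Delta$ then yield $\int_{B_\La}|\Delta(q)|\,|u(q)-u(p_1)|\,dq\lesssim\La\rho$.

Take $p=rp_1/\La$. We have $E(r)-E(\La)\ge u(p_1)\cdot(d(p)-d(p_1))$ and $\sin\vt(\La)\le\La$. By \eqref{e:scf} and \eqref{e:F},
\[
E(r)-E(\La)\ge a\La\big(F(r/\La)-\tfrac12\big)-C\La(\La-r).
\]
The quotient $(F(x)-\frac12)/(1-x)$ tends to $+\infty$ as $x\uparrow1$, which proves point 3. It is also at least $\frac12$ on $[0,1)$. So $E(r)>E(\La)$ for all $r<\La$ as soon as $\La<a/(2C)$. This completes point 2. \qed

\subsection{Proof of Lemma \ref{l:weak}}

Let $\mathsf c$ and $\mathsf s$ be $\cos\vt$ and $\sin\vt$, extended by $0$ beyond $\La$. Put $m_0=g_0(0)$ and $v=1+\frac{2a}3\int_0^\infty\mathsf s(r)\frac{dr}r$. By \eqref{e:rad},
\begin{equation}\label{e:diff}
\begin{aligned}
g_0(r)-m_0&=ar\int_0^\infty\big(h_0(t)-1\big)\big(\mathsf c(rt)-1\big)\,dt,\\
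\frac{g_1(r)}r-v&=a\int_0^\infty\Big(h_1(t)-\frac2{3t}\Big)\mathsf s(rt)\,dt .
\end{aligned}
\end{equation}
As $\mathsf s(r)\le\min(1,r)$, dominated convergence shows that $v=g_1'(0)$. Thus $\delta\le\alpha$. The function $h_0-1$ and the positive part of $h_1-\frac2{3t}$ are integrable, so
\begin{equation}\label{e:rough}
|g_0(r)-m_0|\lesssim ar,\qquad g_1(r)\lesssim vr .
\end{equation}

\paragraph{The bound on $\delta$.}
Multiply the first component of \eqref{e:scf} by $\mathsf c(|p|)$ and integrate over $B_\La$. Kato's inequality and Lemma \ref{l:D}(1) give
\[
(1-\theta_0)\int E\,\mathsf c^2\,dp\le\int\mathsf c\,dp\lesssim\La\Big(\int|p|\,\mathsf c^2\,dp\Big)^{1/2}.
\]
Hence $\int_0^\La r^3\mathsf c^2dr\lesssim\La^2$. Splitting $\int\mathsf c\,dr$ at $\sqrt\La$ and using the Cauchy-Schwarz inequality, we find $m_0\lesssim\sqrt\La$. By \eqref{e:rough} and $g_1\ge r$, it follows that $\mathsf s\gtrsim1$ on $[\sqrt\La,\La]$. Therefore $v\gtrsim\alpha\log\La$.

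\paragraph{The dispersion relation.}
Put $p_*=m_0/v$, so that $p_*\le m_0\le2\La$, and let $\tau=r/p_*$. If $\tau$ is below a small absolute constant, then $r\le\La$, and \eqref{e:rough} gives $g_0\ge m_0/2$ and $\tan\vt\lesssim\tau$. Hence, for all $r>0$,
\[
\mathsf s(r)\lesssim\min(1,\tau),\qquad1-\mathsf c(r)\lesssim\min(1,\tau^2).
\]
Insert these bounds in \eqref{e:diff}. Since $\alpha r=\delta m_0\tau$, we obtain
\[
g_0=m_0\big(1+O(\delta\min(\tau,\tau^2))\big),\qquad g_1=m_0\tau\big(1+O(\delta\log(2+\tau))\big).
\]
For $\tau\le\delta^{-2}$ this gives the stated expansion of $E^2$, with $m_0$ in place of $m$. For $\tau\ge\delta^{-2}$ we have $E\ge r=\delta m_0\tau/\alpha\ge m_0/(2\delta)$. For small $\delta$ these two estimates show that $m=m_0$. \qed

\end{document}
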